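\documentclass[12pt,oneside,english]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{babel}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rthree}{{}^{(3)}\!R}

\begin{document}

\centerline{\bf The fringe patterns that gravitational waves can imprint}
\centerline{\bf on trapped surfaces}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\it Bar proposed that source-free gravitational waves can form fringed trapped
surfaces, in analogy with the double-slit pattern. We determine which fringes are
possible. We give the necessary and sufficient condition for a stable axisymmetric
horizon of given area and angular momentum to have crests of prescribed radii $c_i$
separated by troughs of prescribed radii $b_j$. Such a pattern occurs on the horizon of
a Brill wave of mass less than $m$ exactly when $\prod c_i/\prod b_j<4m$. We also show
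that the ratio of the greatest circle to the meridian is less than $2^{2/3}\pi$ and that
this constant is optimal, which answers a question of Reiris and Gabach Cl\'ement.
Without symmetry, the optimal bound on the amplitude of $k$ azimuthal fringes is
$\sqrt{2k+4}/k$.}
\end{abstract}

\bigskip

\noindent\underline{Pacs numbers}: \ 04.20.Ex, 04.30.-w, 04.70.Bw, 42.25.Hz

\section{INTRODUCTION}

Since Young's double-slit experiment, fringes have been the standard sign that waves are
at work. Gravitational waves also leave marks on geometry. Brill \cite{brill} showed
that a source-free wave has positive mass, and Eppley \cite{eppley} found numerically
that a strong Brill wave encloses itself in an apparent horizon. The existence of trapped
surfaces in such waves was proved by Beig and \'O Murchadha \cite{beig}, and explicit
examples were given recently by Koc \cite{koc}.

Bar \cite{bar} reported double-slit fringes behind a single slit and proposed, as a
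gravitational analogue, that these trapped surfaces may be fringed. His surfaces are
embedding diagrams of the equatorial plane, multiplied by an on-off function of the
azimuth. No trapping condition is imposed on them. This leaves open whether fringed
horizons solve Einstein's equations and, if so, which fringes are allowed. We answer these
questions here.

The main known restrictions on the shape of a horizon come from its stability. For an
axisymmetric horizon of area $A$ and angular momentum $J$, stability gives
$A\ge8\pi|J|$ \cite{acena,dain,jrd}. The work closest to ours is that of Reiris and
Gabach Cl\'ement \cite{rgc}. They bounded the length $C$ of the greatest circle from above
and below in terms of $A$ and $J$, and proved $C/L\le2\sqrt2\,\pi$, where $L$ is the
pole-to-pole length of a meridian. They asked for the sharp bound on $C/L$, and expected
the extreme Kerr value, about $3.29$. In the other direction, Smith \cite{smith2} and
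Mantoulidis and Schoen \cite{ms} realized every metric with
$\lambda_1(-\Delta+K)>0$ as a horizon in data with nonnegative energy density. Here $K$ is
the Gauss curvature and $\lambda_1$ the lowest eigenvalue. Vacuum exteriors for $K>0$ were
constructed in \cite{smith1} and, with nearly optimal mass, in \cite{mx}. A horizon with two
or more ring-shaped fringes, however, has $K<0$ somewhere.

\medskip
\noindent\underline{Definitions}: A {\it horizon} is a smooth stable marginally outer
trapped sphere in a spacetime obeying the dominant energy condition (see Appendix A). We
write $A=4\pi R^2$. On an axisymmetric horizon, $2\pi r$ is the length of a parallel. A
{\it pattern} of $n\ge1$ fringes is a list
\[
{\cal P}=(c_1,b_1,c_2,\dots,b_{n-1},c_n),\qquad 0<b_j<\min(c_j,c_{j+1}),
\]
of positive numbers. The horizon {\it carries} ${\cal P}$ if, along a meridian, $r$ passes
through $0,c_1,b_1,\dots,c_n,0$ and is strictly monotone on each of these $2n$ legs. With
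$c=\max c_i$ and $0\le\mu\le c^{-2}$ we put
\begin{align}
G_\mu(X)&=\sqrt{1-\mu^2X^2}-1+\ln\frac{2X}{1+\sqrt{1-\mu^2X^2}},\label{G}\\
F(\mu)&=\sum_{i=1}^nG_\mu(c_i^2)-\sum_{j=1}^{n-1}G_\mu(b_j^2)+4|J|\mu,\qquad
A_{\min}=\pi\max_\mu e^{F(\mu)}.\label{F}
\end{align}
A {\it pure wave} is a complete, asymptotically flat metric on $\mathbb R^3$ with zero
scalar curvature, that is, time-symmetric vacuum data. It is a {\it Brill wave} if it is
invariant under the rotations about an axis and the reflections in planes containing that
axis. Brill's coordinates for such metrics are discussed in \cite{chrusciel}. The horizon of
a pure wave is its outermost minimal surface, or a component of it.

\medskip
\noindent\underline{Results}:

\noindent$(a)$ {\it An axisymmetric horizon with area $A$ and angular momentum $J$ that
carries ${\cal P}$ exists if and only if $A>A_{\min}$. The one exception is the extreme Kerr
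case $n=1$, $c^2=4|J|$, $A=A_{\min}=8\pi|J|$. The horizon can always be found in vacuum.}

\smallskip
\noindent$(b)$ {\it The pattern ${\cal P}$ is carried by the horizon of a Brill wave of mass
less than $m$ if and only if}
\begin{equation}\label{product}
\frac{c_1c_2\cdots c_n}{b_1\cdots b_{n-1}}<4m .
\end{equation}

\noindent$(c)$ {\it Every axisymmetric horizon has $C/L<2^{2/3}\pi$. The constant is optimal,
both for Brill waves and for vacuum horizons with $J\neq0$.}

\smallskip
\noindent$(d)$ {\it Write the metric of any horizon as $e^{2w}\sigma$, with $\sigma$ a unit
round metric. Let $a_k$ be the amplitude of the $k$-th Fourier harmonic of $w$ on a great
circle of $\sigma$. Then $a_k<\sqrt{2k+4}/k$. For each $k\ge1$ the constant is optimal, even
for pure waves.}

\medskip
In Section 2 we explain why the optical claim of \cite{bar} plays no part in our argument.
Results $(a)$--$(d)$ are proved in Sections 3--6, and compared with earlier bounds in Table
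1. Appendix A reviews the stability inequality and gives two short constructions. In
Appendix B we assemble, from known methods, the pure waves needed for the existence
statements. A Concluding Remarks Section closes the main text.

\section{The interference pattern and the single-slit screen}

This section is textbook optics \cite{born}. Let $\psi$ be the normalized amplitude at the
screen and $I(\kappa)$ the far-field distribution of the transverse wave number. Then
\[
\int I(\kappa)e^{i\kappa d}\,d\kappa=\int\overline{\psi(x)}\,\psi(x+d)\,dx .
\]
For a single slit of width $b$ the right side vanishes when $d\ge b$. It therefore vanishes
for every statistical mixture of such amplitudes, whatever the observer knows. For two equal
coherent slits at distance $d$ it equals $1/2$. The two patterns thus differ by at least
$1/4$ in total variation.

In \cite{bar}, $b\approx0.3$ mm and $d\ge1$ mm, so the effect reported there is
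incompatible with standard optics. A second scratch transmitting only one percent as much
light as the first would already give a visibility of about $0.2$. We have done no experiment
and cannot say what was photographed. The gravitational question is independent of this one,
and we turn to it now.

\section{The fringed trapped surfaces with rotation}

\subsection{The stability inequality}

An axisymmetric metric on the sphere may be written
\begin{equation}\label{metric}
\gamma=R^2\Bigl(\frac{d\zeta^2}{f}+f\,d\phi^2\Bigr),\qquad -1\le\zeta\le1,
\end{equation}
where $f(\zeta)$ is smooth, positive in the interior, and has $f(\pm1)=0$,
$f'(\pm1)=\mp2$. Then $K=-f''/2R^2$. Let $X=r^2=R^2f$. Let $\Omega$ be the normal
fundamental form of the horizon and define the twist potential by
$\omega'=2R^2\Omega(\partial_\phi)$. Then $\omega(1)-\omega(-1)=8J$, and $\omega'=O(f)$ at
the poles.

The stability inequality, Eq (\ref{stab}) of Appendix A, says that for axisymmetric $\alpha$
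\[
{\cal Q}(\alpha)=\int_{-1}^1\Bigl(f\alpha'^2+f'\alpha\alpha'
-\frac{\omega'^2}{4X^2}f\alpha^2\Bigr)d\zeta+\alpha(1)^2+\alpha(-1)^2\ge0 .
\]
Put $\zeta=\tanh t$, $h=\alpha\sqrt f\cosh t$ and $\xi=X_t/2X$. Then
$\sqrt f\cosh t\;\alpha_t=h_t-(\xi+\tanh t)h$, so that
\[
(f\alpha'^2+f'\alpha\alpha')\,d\zeta=\bigl[(h_t-h\tanh t)^2-\xi^2h^2\bigr]dt .
\]
Now $(h_t-h\tanh t)^2=h_t^2+h^2-(h^2\tanh t)_t$ and $h(\pm\infty)=\alpha(\pm1)$. The boundary
terms cancel, and
\begin{equation}\label{Q}
{\cal Q}=\int_{-\infty}^\infty\bigl[h_t^2+(1-v^2)h^2\bigr]dt,\qquad
v=\frac{\sqrt{X_t^2+\omega_t^2}}{2X}.
\end{equation}
Thus the horizon is a curve $(\omega,X)$ in the hyperbolic half-plane with metric
$(dX^2+d\omega^2)/4X^2$, and the stability inequality involves only its speed $v$. At the
poles,
\begin{equation}\label{ends}
X=4R^2e^{-2|t|}(1+o(1)),\qquad v=1+O(e^{-2|t|}).
\end{equation}
The choice $h=1$, which corresponds to a smooth $\alpha$, gives $\int(v^2-1)dt\le0$.
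Equivalently,
\begin{equation}\label{length}
2\int(v-1)\,dt\le-\int(v-1)^2dt .
\end{equation}
This test function and the hyperbolic picture come from \cite{acena,dain}, and distances along
the curve were estimated in \cite{rgc}. Our additional step is to compute exactly how much
length the fringes require.

\subsection{The condition is necessary}

Let $p=\sqrt{1-\mu^2X^2}$, so that $dG_\mu/dX=p/X$ and $G_\mu(X)=\ln X+o(1)$ as $X\to0$. The
vector $(p,\mu X)$ has unit length. By the Cauchy--Schwarz inequality,
\begin{equation}\label{calib}
2v\ \ge\ \frac{p|X_t|+\mu X|\omega_t|}{X}=|\partial_tG_\mu(X)|+\mu|\omega_t| .
\end{equation}
Integrate over $[-T,T]$. Since $X$ passes through all the $c_i^2$ and $b_j^2$ in order, Eq
(\ref{ends}) gives
\[
2\int_{-T}^Tv\,dt\ \ge\ 2F(\mu)-2\ln(4R^2)+4T+o(1).
\]
Letting $T\to\infty$ and using Eq (\ref{length}), we obtain
\begin{equation}\label{main}
\ln\frac A\pi\ \ge\ F(\mu)+\frac12\int(v-1)^2dt\qquad(0\le\mu\le c^{-2}).
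\end{equation}
Hence $A\ge A_{\min}$.

Suppose that $A=A_{\min}$, and let $\mu$ maximize $F$. Then $v\equiv1$ and Eq (\ref{calib}) is
an equality everywhere, so $|X_t|=2Xp$ and $|\omega_t|=2\mu X^2$. Every extremum of $X$ must
have $p=0$. Thus $\mu=c^{-2}$ and there is no trough. Also $\omega$ is monotone, and
\[
8|J|=2\int_0^{c^2}\frac{\mu X}{p}\,dX=2c^2 .
\]
Eq (\ref{F}) then gives $A=8\pi|J|$. These values are those of the extreme Kerr horizon.

\subsection{The condition is sufficient}

Let $A>A_{\min}$. We may assume $J\ge0$, since the sign of $\omega$ does not enter $v$.
Consider curves from $(-4J,0)$ to $(4J,0)$ whose height $X$ follows the pattern. Let
$\ell(X_0)$ be the length of the part above a small height $X_0$, and let
$\ell_*=\lim_{X_0\to0}[\ell(X_0)+\ln X_0]$.

We first find a curve with equality in Eq (\ref{calib}). On every leg let
$d\omega=\mu X|dX|/p$. The total change of $\omega$ is a continuous increasing function
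$W(\mu)$ on $[0,c^{-2}]$, with $W(0)=0$. If $W(c^{-2})\ge8J$, choose $\mu$ with $W(\mu)=8J$.
Otherwise take $\mu=c^{-2}$ and insert a horizontal segment of width $8J-W(\mu)$ at a highest
crest, where $p=0$. In both cases $\ell_*=F(\mu)<\ln4R^2$. By Eq (\ref{calib}),
$\ell_*\ge F(\mu')$ for every $\mu'$, so this $\mu$ maximizes $F$.

Next we replace the curve by a polygon. Below a small height $X_1$ use the vertical lines
$\omega=\pm4J$. The curve lies within $O(X_1^2)$ of these lines there, so the cost in length
is $O(X_1)$. Above $X_1$ use a fine inscribed polygon whose vertices include the crests and
troughs. If there is a horizontal segment, lower one of its ends slightly. The height is now
strictly monotone on each leg, and still $\ell_*<\ln4R^2$.

Take $X_0=R^2\sech^2T$. Then $2T-\ell(X_0)\to\ln4R^2-\ell_*>0$ as $T\to\infty$. For large $T$
we can therefore traverse the part above $X_0$ during $-T\le t\le T$ with a smooth speed
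$v\le1$. We let $v$ vanish to infinite order at the vertices, be positive elsewhere, and
continue smoothly as $|\tanh t|$ for $|t|\ge T$.

The functions $X(t)$ and $\omega(t)$ are smooth. For $|t|\ge T$ we have $f=1-\zeta^2$ and
$\omega$ is constant. So Eq (\ref{metric}) and $\Omega=\omega'd\phi/2R^2$ define smooth data on
the sphere, with area $A$, angular momentum $J$ and pattern ${\cal P}$. The metric is not
round, because $X$ is stationary to infinite order at the crests.

Since $v\le1$ everywhere and $v<1$ near the poles, Eq (\ref{Q}) is positive for $h\not\equiv0$.
The ground state of an axisymmetric operator is axisymmetric. Hence
\begin{equation}\label{strict}
\lambda_1(-\Delta+K-|\Omega|^2)>0 .
\end{equation}
By Appendix A.2 these data belong to a horizon in a vacuum spacetime. This proves $(a)$.

\subsection{The greatest circle}

The derivation of Eq (\ref{main}) did not use monotonicity on the legs. It therefore applies
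with $n=1$ to every axisymmetric horizon, with $c=C/2\pi$. Let $J\ne0$, $q=A/8\pi|J|$ and
$y=4|J|/c^2$. Here $W(\mu)=2(1-\sqrt{1-\mu^2c^4})/\mu$. The maximizing $\mu$ is therefore
$2y/[(1+y^2)c^2]$ for $y\le1$, and $c^{-2}$ for $y\ge1$. Substituting, we find
\begin{equation}\label{range}
q\ge\tfrac12(y+y^{-1})\quad(y\le1),\qquad\qquad q\ge e^{y-1}/y\quad(y\ge1).
\end{equation}
By $(a)$, every pair $(q,y)$ satisfying the relevant inequality strictly occurs.

Theorem 1 of \cite{rgc} is equivalent to $q\ge(y+y^{-1})/2$ for all $y$. Its upper bound on $C$
is thus optimal for every $q$. Its lower bound is improved for every $q>1$, because
$e^{y-1}>(1+y^2)/2$ when $y>1$. For large $q$ it gives about $c^2\ge2|J|/q$, whereas the true
infimum of $c^2$ is asymptotic to $4|J|/\ln q$.

\section{The fringed trapped surfaces resulting from Brill waves}

For $J=0$ the curve of Section 3.3 has $\mu=0$, and $G_0(X)=\ln X$. The condition $A>A_{\min}$
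becomes
\begin{equation}\label{J0}
\Pi:=\frac{c_1\cdots c_n}{b_1\cdots b_{n-1}}<2R .
\end{equation}

The outermost minimal surface of a Brill wave is unique, so each of its components is invariant
under the rotations. Each component is a stable minimal sphere, and the Penrose inequality
gives $R\le2m_0$, where $m_0$ is the mass \cite{hi}. Therefore $\Pi<4m_0$, and Eq
(\ref{product}) is necessary.

Conversely, let $\Pi<4m$ and choose $R$ with $\Pi<2R<4m$. Section 3.3 gives a non-round
axisymmetric metric of area $4\pi R^2$ which carries ${\cal P}$ and has
$\lambda_1(-\Delta+K)>0$. By Appendix B it is the horizon of a Brill wave of mass less than
$m$. This proves $(b)$.

For the optical analogue, take $n$ equal crests $c$ and equal troughs $b$, with visibility
$V=(c-b)/(c+b)$. They occur at mass less than $m$ exactly when
\begin{equation}\label{visibility}
c\,\Bigl(\frac{1+V}{1-V}\Bigr)^{n-1}<4m .
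\end{equation}
So any number of fringes, of any visibility below one, can be formed from pure radiation, but
the horizon must narrow exponentially with $n$. At the Schwarzschild width $c=2m$, two fringes
are possible exactly when $V<1/3$.

\section{The flattest trapped surface}

Let $s\in[0,L]$ be arclength along a meridian, so that $K=-r''/r$. Dropping the rotation term
from Eq (\ref{stab}) and integrating by parts gives
\begin{equation}\label{arc}
\int_0^L\bigl[r\alpha'^2+r'(\alpha^2)'\bigr]ds+\alpha(0)^2+\alpha(L)^2\ge0 .
\end{equation}
By density this holds for Lipschitz $\alpha$.

Let the greatest circle, of radius $c$, lie at distances $l_1,l_2$ from the poles, and put
$x_i=c/l_i$. Powers of the distance are classical test functions for $-\Delta+K$ (see
\cite{berard}). On side $i$, at distance $d$ from the greatest circle, we take
\[
\alpha=(1+\kappa_id)^{2/3},\qquad \kappa_i=(x_i^3-1)/l_i .
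\]
Then $(\alpha^2)''=\alpha'^2$. After one more integration by parts, side $i$ contributes
$-\frac43c\kappa_i$ to the integral, and its pole contributes $x_i^4$. The left side of Eq
(\ref{arc}) is therefore $\frac13\sum_i(4x_i-x_i^4)$.

This sum cannot be zero. If it were, $\alpha$ would be a ground state of $-\Delta+K$, hence
smooth at the poles. That forces $x_1=x_2=1$, for which the value is $2$. With $y_i=l_i/c$ and
$H(y)=y^{-4}-4/y$ we conclude that
\[
H(y_1)+H(y_2)<0 .
\]
The function $H$ is convex for $y^3\le5/2$ and nonnegative for $y^3\le1/4$. If
$y_1+y_2\le2^{1/3}$, both facts apply and give $H(y_1)+H(y_2)\ge2H(\frac{y_1+y_2}2)\ge0$, a
contradiction. Hence $L>2^{1/3}c$, which is $C/L<2^{2/3}\pi$.

To see that the constant is optimal, take $L=2$ and
\begin{equation}\label{pancake}
r=s\,(1-\tfrac34s)^{-1/3},\qquad u=(1-\tfrac34s)^{2/3}\qquad(0\le s\le1),
\end{equation}
both extended evenly about $s=1$. Here $c=4^{1/3}$, so $C/L=2^{2/3}\pi$. Direct
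differentiation gives
\[
(ru)'=(1-s)(1-\tfrac34s)^{-2/3},\qquad (ru)''=r'u' .
\]
In particular $(ru)'=1$ at $s=0$ and $(ru)'=0$ at $s=1$. For every Lipschitz $\chi(s)$,
integration by parts now gives
\begin{equation}\label{weak1}
\int_0^2\bigl[ru'\chi'+r'(u\chi)'\bigr]ds+u\chi(0)+u\chi(2)=0 .
\end{equation}

Introduce $x=\int ds/r$. The metric is then $e^{2w}\sigma$, with
$\sigma=\sech^2x\,(dx^2+d\phi^2)$ and $e^w=r\cosh x$. Near $s=0$, $e^x/s$ is a smooth positive
function of $s$, and similarly at the other pole. So $w$ and $u$ are Lipschitz on the round
sphere. Since $w_x=r'+\tanh x$, Eq (\ref{weak1}) is Eq (\ref{weak}) of Appendix A.3 for
axisymmetric $\chi$. The case of general $\chi$ follows by averaging over $\phi$.

By Appendix A.3, $w$ is a uniform limit of smooth axisymmetric conformal factors with
$\lambda_1(-\Delta+K)>0$. Their ratios $C/L$ tend to $2^{2/3}\pi$, so they are eventually not
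round. By Appendix B they are horizons of Brill waves. Adding $\Omega=\delta\,r^2d\phi$ with
small $\delta\neq0$ preserves Eq (\ref{strict}), and Appendix A.2 then gives vacuum horizons with
$J\ne0$. This proves $(c)$.

\section{The fringed trapped surfaces resulting from waves without symmetry}

The fringes drawn in \cite{bar} depend on the azimuth. As we saw in Section 4, the horizon of a
Brill wave cannot have such fringes. They become possible when the symmetry is dropped.

For $\gamma=e^{2w}\sigma$ we have $Ke^{2w}=1-\Delta_\sigma w$. Stability therefore gives
\begin{equation}\label{Qw}
Q_w(\alpha)=\int_{S^2}\bigl(|\nabla\alpha|^2+\alpha^2+\nabla w\cdot\nabla\alpha^2\bigr)\ge0 ,
\end{equation}
where everything is computed with $\sigma$. Take the great circle as the equator, and choose
the origin of $\phi$ so that the $k$-th harmonic of $w$ on it is $a_k\cos k\phi$.

On each hemisphere let $\varrho\le1$ be the stereographic radius, and put
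$Y=\varrho^k\cos k\phi$. This function is Lipschitz, is harmonic off the equator, and has mean
zero. Green's formula on the two hemispheres gives
\begin{equation}\label{green}
\int\nabla w\cdot\nabla Y=2\pi k\,a_k .
\end{equation}
For $B>1$ let $u=\sqrt{B-Y}$. We use the conformal invariance of the Dirichlet integral and
$\int_0^{2\pi}d\phi/(B-y\cos k\phi)=2\pi/\sqrt{B^2-y^2}$. This gives
\begin{equation}\label{dirichlet}
\int|\nabla u|^2=\int\frac{|\nabla Y|^2}{4(B-Y)}
=\pi k\int_0^1\frac{y\,dy}{\sqrt{B^2-y^2}}=\pi k\bigl(B-\sqrt{B^2-1}\bigr).
\end{equation}
Hence
\[
Q_w(u)=\pi\bigl[(k+4)B-k\sqrt{B^2-1}-2k\,a_k\bigr].
\]
The best choice is $B=(k+4)/\sqrt{8k+16}$, for which
\begin{equation}\label{Qk}
Q_w(u)=2\pi\bigl(\sqrt{2k+4}-k\,a_k\bigr).
\end{equation}
Since $u$ has a kink on the equator, it is not a ground state. So $Q_w(u)>0$, which is the
inequality in $(d)$.

For optimality, keep this $B$. Differentiating Eq (\ref{dirichlet}) with respect to $B$ gives
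\[
\int|\nabla\ln u|^2=\pi k\Bigl(\frac B{\sqrt{B^2-1}}-1\Bigr)=4\pi .
\]
The equation $\Delta P=1-|\nabla\ln u|^2$ therefore has a solution. Its right side is bounded,
so $P$ is $C^1$. Put $w=P-\ln u$. For Lipschitz $\chi$,
\[
\int\nabla w\cdot\nabla(u\chi)=-\int\bigl(1-|\nabla\ln u|^2\bigr)u\chi
-\int\Bigl(\nabla u\cdot\nabla\chi+\frac{|\nabla u|^2}u\chi\Bigr),
\]
which is Eq (\ref{weak}). Taking $\chi=u$ gives $Q_w(u)=0$. By Eq (\ref{Qk}), the coefficient of
$\cos k\phi$ in $w$ on the equator is $\sqrt{2k+4}/k$. Appendix A.3 now gives smooth metrics with
$\lambda_1(-\Delta+K)>0$ whose amplitudes approach this value.

For any smooth metric, Eq (\ref{green}) reads $2\pi ka_k=\int YK\,dA_\gamma$. So $a_k\le2/k$ when
$K\ge0$. Our approximating metrics exceed this bound and are therefore not round. By Appendix B
they are horizons of pure waves. This proves $(d)$.

\begin{table}[ht]
\caption{Earlier bounds and the optimal ones. Here $q=A/8\pi|J|$, $c=C/2\pi$, and $\Pi$ is the
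ratio in Eq (\ref{J0}).}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Quantity & Earlier bound & Optimal bound\\
\hline\hline
Area, given ${\cal P}$ and $J$ & $A\ge8\pi|J|$ \cite{dain,jrd} & $A\ge A_{\min}$\\
Least $c^2$ for large $q$ & about $2|J|/q$ \cite{rgc} & about $4|J|/\ln q$\\
Ring fringes at mass $m$ & $c\le4m$ \cite{rgc} & $\Pi<4m$\\
Flattening $C/L$ & $2\sqrt2\,\pi\approx8.89$ \cite{rgc} & $2^{2/3}\pi\approx4.99$\\
Azimuthal amplitude $a_k$ & --- & $\sqrt{2k+4}/k$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Concluding Remarks}

Fringed trapped surfaces made of source-free radiation exist, as suggested in \cite{bar},
although not in the form drawn there. On the horizon of a Brill wave the fringes are rings. The
only restriction on their radii is Eq (\ref{product}), in which each additional fringe costs a
factor equal to its contrast. With rotation this is replaced by $A>A_{\min}$, which refines
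$A\ge8\pi|J|$ and gives the exact range of the greatest circle.

The comparison with optics ends in a difference. A single slit has no Fourier component at or
beyond its own width. A horizon can carry $k$ azimuthal fringes for every $k$, with a greatest
amplitude that falls only as $\sqrt{2/k}$. Negative curvature is essential for this, since
$K\ge0$ allows only $2/k$.

Our statements concern one instant, and we say nothing about how long the fringes persist. The
non-rotating examples are complete and asymptotically flat. The rotating examples are vacuum
spacetimes, but we do not claim that they are asymptotically flat. We have not treated the
linearized plane waves of \cite{bar}.

\appendix

\section{APPENDIX A}

\subsection{The stability of marginally trapped spheres}

Let $\ell$ and $\underline\ell$ be the outgoing and ingoing future null normals of a sphere whose
expansion $\theta^{(\ell)}$ vanishes. Following \cite{jrd}, the sphere is stable if
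$\delta_Z\theta^{(\ell)}\ge0$ for some $Z=z_1\ell-z_2\underline\ell$ with $z_1\ge0$ and $z_2>0$.
In the axisymmetric case $\gamma$, $\Omega$, $z_1$ and $z_2$ are required to be axisymmetric, and
$J=\frac1{8\pi}\int\Omega(\partial_\phi)\,dA$.

Under the dominant energy condition, Eq (12) of \cite{jrd} states that
\begin{equation}\tag{$A_1$}\label{stab}
\int\bigl(|\nabla\alpha|^2+K\alpha^2\bigr)dA\ \ge\
\int\frac{\Omega(\partial_\phi)^2}{r^2}\,\alpha^2dA
\end{equation}
for all axisymmetric $\alpha$. Without symmetry, the left side is nonnegative for every $\alpha$
\cite{gs,jrd}.

\subsection{Vacuum data with a given rotating horizon}

Let $\gamma$ be axisymmetric, let $\Omega$ be a smooth axisymmetric form proportional to $d\phi$,
and assume Eq (\ref{strict}). Let $S$ be a constant multiple of the trace-free part of
$d\zeta\otimes d\zeta$. As the constant grows from zero,
$\lambda_1(-\Delta+K-|\Omega|^2-\frac12|S|^2)$ passes continuously from a positive value to
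$-\infty$. Choose the constant so that this eigenvalue is zero, and let $u>0$ be the ground state,
which is axisymmetric.

The form $\operatorname{div}_\gamma(uS)$ is axisymmetric and, by reflection symmetry, proportional
to $d\zeta$. It is therefore closed, and equals $d(ua)$ for a smooth function $a$. On
$\mathbb R\times S^2$ put $\nu=u\,dz$ and
\[
g=u^2dz^2+\gamma,\qquad {\cal K}=a\,\nu\otimes\nu+\nu\otimes\Omega+\Omega\otimes\nu+S .
\]
Then $\Rthree=2K-2\Delta u/u$ and
$(\operatorname{tr}{\cal K})^2-|{\cal K}|^2=-2|\Omega|^2-|S|^2$. The Hamiltonian constraint is thus
the equation for $u$. The momentum constraints are
\[
\operatorname{div}_\gamma\bigl(u(S-a\gamma)\bigr)=0,\qquad\operatorname{div}_\gamma(u^2\Omega)=0 .
\]
The first holds by the choice of $a$, and the second by axial symmetry.

The data therefore have a vacuum development. Each sphere $z=\mathrm{const}$ is totally geodesic in
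$g$, and ${\cal K}$ has zero trace on it. So $\theta^{(\ell)}=0$ on all these spheres, and they are
stable with $Z=\partial_z$. Their metric is $\gamma$ and their normal fundamental form is $\Omega$.

\subsection{The smoothing of limiting shapes}

Let $w$ and $u>0$ be Lipschitz functions on the unit sphere such that
\begin{equation}\tag{$A_2$}\label{weak}
\int\bigl[\nabla u\cdot\nabla\chi+u\chi+\nabla w\cdot\nabla(u\chi)\bigr]=0
\end{equation}
for all Lipschitz $\chi$. {\it Then $w$ is a uniform limit of smooth functions $\tilde w$ for which
$e^{2\tilde w}\sigma$ has $\lambda_1(-\Delta+K)>0$. They are axisymmetric if $w$ is.}

Indeed, the choice $\chi=\alpha^2/u$ gives $Q_w(\alpha)=\int u^2|\nabla(\alpha/u)|^2\ge0$, with
$Q_w$ as in Eq (\ref{Qw}). As observed in \cite{ms}, $Q_w$ is affine in $w$. Its nonnegativity is
also unchanged when $w$ is rotated. Average the rotations of $w$ against a smooth,
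conjugation-invariant probability density on $SO(3)$ concentrated near the identity. The average
$\bar w$ is smooth, is uniformly close to $w$, inherits axial symmetry, and has $Q_{\bar w}\ge0$.
For $\tilde w=(1-\epsilon)\bar w$ the form $Q_{\tilde w}=(1-\epsilon)Q_{\bar w}+\epsilon Q_0$ is
positive definite.

\section{APPENDIX B}

We prove the following auxiliary statement. {\it Let $\gamma$ be a non-round metric on $S^2$ with
area $4\pi R^2$ and $\lambda_1(-\Delta+K)>0$, and let $m>R/2$. Then $\gamma$ is the metric of the
outermost minimal surface of a pure wave of mass less than $m$. If $\gamma$ is axisymmetric, the
wave is a Brill wave.}

The collar below is Smith's \cite{smith1}. The exterior combines the path of metrics of \cite{ms}
with Bartnik's parabolic equation \cite{bartnik}, as in \cite{mx}. The interior uses the
critical-amplitude idea of \cite{beig} and Corvino's gluing \cite{corvino}. We scale to $R=1$ and
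fix $\epsilon>0$ with $1+2\epsilon<2m$.

\subsection{The exterior}

Let $g=N^2d\rho^2+\rho^2\gamma_\rho$, where the area form of $\gamma_\rho$ does not depend on
$\rho$. The spheres $\rho=\mathrm{const}$ have mean curvature $2/\rho N$, and
\begin{equation}\tag{$B_1$}\label{scal}
\frac{\rho^2}2\Rthree=K-\frac{\Delta N}N+\frac{2\rho N_\rho}{N^3}-\frac E{N^2},\qquad
E=1+\frac{\rho^2}8|\partial_\rho\gamma_\rho|^2 .
\end{equation}
Here $K$, $\Delta$ and the norm refer to $\gamma_\rho$. So $g$ is scalar-flat when
\begin{equation}\tag{$B_2$}\label{parab}
2\rho N_\rho=N^2\Delta N-KN^3+EN .
\end{equation}

Choose a smooth family with $\lambda_1(-\Delta+K)>0$ throughout, such that $\gamma_\rho=\gamma$ for
$\rho\le1+\epsilon$ and $\gamma_\rho$ is a unit round metric $\sigma$ for $\rho\ge1+2\epsilon$. Such
a family, with constant area form, exists by Lemma 1.2 of \cite{ms}. In the axisymmetric case we
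instead interpolate linearly between $f$ and $1-\zeta^2$ in Eq (\ref{metric}). This keeps
$\lambda_1>0$, because $\int(f\alpha'^2-\frac12f''\alpha^2)d\zeta$ is linear in $f$. Let
$\varphi_\rho>0$ be smoothly varying ground states.

On $(S^2,\gamma)$ the equation
\begin{equation}\tag{$B_3$}\label{collar}
-\Delta u+Ku=1/u
\end{equation}
has a small multiple of the ground state as a subsolution and a large multiple as a supersolution.
Monotone iteration gives a smooth solution $u>0$ with the symmetries of $\gamma$. Then
$N=u(1-1/\rho)^{-1/2}$ solves Eq (\ref{parab}) for $1<\rho\le1+\epsilon$. With
$d\tau=(1-1/\rho)^{-1/2}d\rho$, the metric there is
\begin{equation}\tag{$B_4$}\label{neck}
g=u^2d\tau^2+\rho(\tau)^2\gamma,\qquad\rho=1+\tau^2/4+O(\tau^4).
\end{equation}
The function $\rho(\tau)$ is smooth and even. The sphere $\Sigma=\{\tau=0\}$ is totally geodesic and
has metric $\gamma$.

Continue $N$ by Eq (\ref{parab}) from $\rho=1+\epsilon/2$. On $[1+\epsilon/2,1+2\epsilon]$ the
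function $D\varphi_\rho$ is a supersolution once
\[
\lambda_1D^2\varphi_\rho^2\ge E-2\rho\,\partial_\rho\ln\varphi_\rho ,
\]
which holds for a large constant $D$. The function $\delta e^{-D\rho}$ is a subsolution for
$D\ge\max|K|$ and small $\delta>0$. These barriers keep the equation uniformly parabolic, so a
smooth solution exists on the whole interval. By uniqueness it agrees with Eq (\ref{neck}) up to
$\rho=1+\epsilon$ and retains any axial and reflection symmetry of the family.

Beyond $1+2\epsilon$ the spheres are round. It is known \cite{bartnik,shitam} that every smooth
positive initial value then gives a global solution with $N=1+m_0/\rho+O(\rho^{-2})$. The
corresponding bounds hold for derivatives, the metric is asymptotically flat, and $m_0$ is its mass.

The functions $(1-2m_1/\rho)^{-1/2}$ also solve the equation there. If $2m_1$ is just below
$1+2\epsilon$, such a function exceeds $N$ at $\rho=1+2\epsilon$, and hence afterwards. So
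$m_0\le m_1<m$.

All spheres with $\rho>1$ have positive mean curvature. By the maximum principle no closed minimal
surface meets this region. Thus $\Sigma$ is outermost, however we fill its interior.

\subsection{An approximate interior}

Reflect the exterior across $\Sigma$. This gives a smooth scalar-flat manifold with an outer and an
inner sheet. We close off the inner sheet beyond a large radius $\Lambda$.

Let $\eta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. On the inner sheet replace $N$ by
\[
\tilde N=1+\bigl[1-\eta(\rho/\Lambda-1)\bigr](N-1)+\eta(\rho/\Lambda).
\]
For $\Lambda\le\rho\le2\Lambda$ we have $\tilde N=N+\eta$. The right side of Eq (\ref{scal}) is then
at least $\eta\,[\frac12-O(\Lambda^{-1})]\ge0$. For $2\Lambda\le\rho\le3\Lambda$ it equals
$\frac34+O(\Lambda^{-1})$. After that the metric is the cone $ds^2+a(s)^2\sigma$ with $a'=\frac12$.

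Continue $a$ as a concave function whose slope falls to $-1$ and remains there until $a$ vanishes.
In this part $\Rthree=2(1-a'^2)/a^2-4a''/a\ge0$. We obtain a ball with boundary $\Sigma$, which is
flat near its centre and has $\Rthree\ge0$, $\Rthree\not\equiv0$. The lowest Neumann eigenvalue of
$-8\Delta+\Rthree$ on this ball is positive.

Now write the flat part as $d\rho^2+\rho^2\sigma$, with $\rho$ measured from the centre. In a shell
replace $\sigma$ by the metric $\gamma_\rho$ of Eq (\ref{metric}) with
\[
f=(1-\zeta^2)\bigl[1+\beta\vartheta(\rho)(1-\zeta^2)\bigr],\qquad0\le\beta\le1 .
\]
Here $\vartheta$ is smooth, is supported in the shell, and has $|\vartheta|\le\frac12$. Fix a nonzero
function $\alpha(\rho)$ supported in the shell. Eq (\ref{scal}) with $N=1$ and the Gauss--Bonnet
theorem give
\[
\int\bigl(8|\nabla\alpha|^2+\Rthree\,\alpha^2\bigr)dV
=\int\Bigl(8\alpha'^2-\frac{f_\rho^2}{2f^2}\,\alpha^2\Bigr)dV .
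\]
If $\vartheta$ oscillates rapidly enough, this is negative at $\beta=1$. By continuity the lowest
Neumann eigenvalue vanishes for some $\beta$.

Let $\psi_\Lambda>0$ be the corresponding eigenfunction, normalized to $1$ at a fixed point of
$\Sigma$. Multiplying the metric by $\psi_\Lambda^4$ gives a scalar-flat metric $g_\Lambda$ on the
ball. The eigenvalue is simple, so $g_\Lambda$ retains the axial and reflection symmetry when this is
present.

We claim that $g_\Lambda\to g$ smoothly on compact subsets of the inner sheet as $\Lambda\to\infty$.
By even reflection, $\psi_\Lambda$ is $g$-harmonic on the part $\rho<\Lambda$ of the two-sheeted
manifold. By Harnack's inequality every sequence has a subsequence converging smoothly to an even
positive harmonic function $\psi$.

If $\psi$ were not constant, it would approach its infimum only along points tending to infinity.
Harnack's inequality on the asymptotically Euclidean annuli would then make $\psi-\inf\psi$ uniformly
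small on a sequence of large spheres, in both sheets. The maximum principle would give
$\psi\equiv\inf\psi$, a contradiction. So $\psi\equiv1$, and the claim follows.

\subsection{The gluing}

A static potential of a scalar-flat metric is a solution of $\nabla^2V=V\Ric$. We use the following
theorem \cite{corvino}, in the form of Theorem 1.1 of \cite{delay}. Suppose that $g$ is scalar-flat
and has no nonzero static potential on a compact shell. Then any scalar-flat metric sufficiently
close to $g$ in $C^\infty$ on the shell can be joined to $g$ across it by a smooth scalar-flat
metric. The correction is the unique small solution of an equation built from the two metrics, a
cutoff and a weight. With invariant cutoff and weight it retains their common isometries (see also
\cite{cd}).

It remains to find such a shell in the part $-\tau_0<\tau<0$ of the metric (\ref{neck}). Along any
curve, $(V,dV)$ obeys a linear ordinary differential equation. Static potentials on a connected
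region therefore form a space of dimension at most four, and restriction to a subregion is injective.
If every compact shell had a nonzero potential, the dimensions would stabilize and there would be one
on all of $-\tau_0<\tau<0$. By the same ordinary differential equation it would extend smoothly to
$\tau=0$.

On $\Sigma$, the tangential trace of $\nabla^2V=V\Ric$ and the Gauss equation give
$-\Delta V+KV=0$. Since $\lambda_1>0$, we have $V=0$ on $\Sigma$. So $V$ has a Taylor expansion
$\tau V_1+\tau^2V_2+\tau^3V_3+\cdots$. The mixed and the trace-free tangential components of the
equation are
\begin{align}
u\,d\Bigl(\frac{V_\tau}u\Bigr)&=\frac{\rho_\tau}\rho\Bigl(dV+\frac Vu\,du\Bigr),
\tag{$B_5$}\label{mixed}\\
(\nabla^2V)^\circ&=-\frac Vu(\nabla^2u)^\circ .\tag{$B_6$}\label{tf}
\end{align}
Here $d$ and $\nabla$ refer to $\gamma$, and $\circ$ denotes the trace-free part.

At order $\tau^0$, Eq (\ref{mixed}) says that $V_1/u$ is constant. The constant is not zero, since
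otherwise $V$ and its gradient would vanish on $\Sigma$. We normalize $V_1=u$. At order $\tau$, Eq
(\ref{tf}) then gives $(\nabla^2u)^\circ=0$. At order $\tau^2$, Eq (\ref{mixed}) gives
$V_3=\frac13u\ln u+\mathrm{const}\cdot u$. At order $\tau^3$, Eq (\ref{tf}) now gives
$(du\otimes du)^\circ=0$, so $u$ is constant. By Eq (\ref{collar}), $K$ is constant, contrary to the
assumption that $\gamma$ is not round.

A suitable shell therefore exists. For large $\Lambda$ we join $g$, on the side of $\Sigma$, to
$g_\Lambda$, on the side of the centre. The result is a complete scalar-flat metric on
$\mathbb R^3$. It equals $g$ near $\Sigma$ and outside it, and it is a Brill wave when $\gamma$ is
axisymmetric. This proves the statement.

\begin{thebibliography}{99}

\bibitem{brill} D. R. Brill, Ann. Phys. (N.Y.) {\bf 7}, 466 (1959).

\bibitem{eppley} K. Eppley, Phys. Rev. D {\bf 16}, 1609 (1977).

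\bibitem{beig} R. Beig and N. \'O Murchadha, Phys. Rev. Lett. {\bf 66}, 2421 (1991).

\bibitem{koc} P. Koc, {\it Analytic Brill wave initial data with trapped surfaces},
arXiv:2610.16773; {\it Exactly solvable Brill waves: explicit gravitational-wave initial data with
trapped surfaces}, arXiv:2611.28758.

\bibitem{bar} D. Bar, {\it Double-slit interference pattern from single-slit screen and its
gravitational analogues}, arXiv:gr-qc/0609021.

\bibitem{acena} A. Ace\~na, S. Dain and M. E. Gabach Cl\'ement, Class. Quantum Grav. {\bf 28},
105014 (2011).

\bibitem{dain} S. Dain and M. Reiris, Phys. Rev. Lett. {\bf 107}, 051101 (2011).

\bibitem{jrd} J. L. Jaramillo, M. Reiris and S. Dain, Phys. Rev. D {\bf 84}, 121503 (2011),
arXiv:1106.3743.

\bibitem{rgc} M. Reiris and M. E. Gabach Cl\'ement, {\it On the shape of rotating black-holes},
Phys. Rev. D {\bf 88}, 044031 (2013), arXiv:1306.1019.

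\bibitem{smith2} B. Smith, {\it Black hole initial data with a horizon of prescribed intrinsic and
extrinsic geometry}, arXiv:0912.5015.

\bibitem{ms} C. Mantoulidis and R. Schoen, Class. Quantum Grav. {\bf 32}, 205002 (2015),
arXiv:1412.0382.

\bibitem{smith1} B. Smith, {\it Black hole initial data with a horizon of prescribed geometry},
arXiv:0710.1005.

\bibitem{mx} P. Miao and N. Xie, {\it Bartnik mass via vacuum extensions}, arXiv:1907.02039.

\bibitem{chrusciel} P. T. Chru\'sciel, Ann. Phys. (N.Y.) {\bf 323}, 2566 (2008).

\bibitem{born} M. Born and E. Wolf, {\it Principles of Optics}, 7th ed. (Cambridge University
Press, 1999).

\bibitem{hi} G. Huisken and T. Ilmanen, J. Differential Geom. {\bf 59}, 353 (2001).

\bibitem{berard} P. B\'erard and P. Castillon, {\it Inverse spectral positivity for surfaces},
arXiv:1111.5928.

\bibitem{gs} G. J. Galloway and R. Schoen, Commun. Math. Phys. {\bf 266}, 571 (2006).

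\bibitem{bartnik} R. Bartnik, J. Differential Geom. {\bf 37}, 31 (1993).

\bibitem{corvino} J. Corvino, Commun. Math. Phys. {\bf 214}, 137 (2000).

\bibitem{shitam} Y. Shi and L.-F. Tam, J. Differential Geom. {\bf 62}, 79 (2002).

\bibitem{delay} E. Delay, {\it Localized gluing of Riemannian metrics in interpolating their scalar
curvature}, Differential Geom. Appl. {\bf 29}, 433 (2011), arXiv:1003.5146.

\bibitem{cd} P. T. Chru\'sciel and E. Delay, M\'em. Soc. Math. France {\bf 94} (2003).

\end{thebibliography}

\end{document}
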